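\documentclass[aps,reprint,amsmath,amssymb,prl]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An optimal single-atom heat engine}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that one classical atom in a static potential can be an optimal heat engine. The atom bounces on a staircase in a uniform field, with its vertical motion permanently coupled to a hot reservoir and its horizontal motion to a cold one. It climbs against the field, and its efficiency, which is fixed exactly by the shape of the steps, can take any value between zero and the Carnot limit. At every such efficiency we prove, with an explicit error bound, that its power can be brought arbitrarily close to the maximum allowed for any engine with the same Langevin reservoirs. For the reservoirs of the first single-ion engine, the model gives an efficiency of $96\%$ and more than $100$ times the measured power. Two degrees of freedom thus suffice to approach the entire optimal power--efficiency curve without external control.
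\end{abstract}

\maketitle

A heat engine is judged by how much work it delivers per unit of heat and per unit of time. Both quantities can now be measured when the working agent is a single particle~\cite{bli12}. Following the proposal of Ref.~\cite{aba12}, Ro{\ss}nagel \emph{et al.} ran an engine with one calcium ion, which was heated periodically in a tapered trap~\cite{ros16}. They reached a power of $3.42\times10^{-22}\,$W and an efficiency of $0.28\%$. Later experiments have used the internal states of single atoms~\cite{lin19,hor20,bou21}. In theory, a weakly damped particle can follow the power--efficiency curve of Curzon and Ahlborn~\cite{cur75}, provided that an external agent switches the reservoirs and modulates the trap in an optimal way~\cite{dec17,che22}.

Engines without such an agent, whose prototype is Feynman's ratchet~\cite{fey63}, touch both reservoirs at once. They generically leak heat, which has been argued to keep them away from Carnot efficiency~\cite{par96,sek97,mag98}, and models with two continuous coordinates are indeed typically very inefficient~\cite{hol17,fog17}. The known remedies come at a price. They use idealized gates or diodes~\cite{der99,sok99}, or a force field with nonzero curl, which has no potential and must be sustained from outside~\cite{par16}. Closest to the present work, Lee and Park argued, with numerical support, that a mechanical ratchet approaches Carnot efficiency when the barrier is high and the mass ratio of its two parts vanishes~\cite{lee17}. Its power is then exponentially small. To our knowledge, no single particle in a static potential has been shown to approach the optimal power--efficiency curve.

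Here we construct such an engine. The working agent is one atom above a right-angled staircase, and the work is stored as its potential energy in a uniform field. We determine the efficiency exactly, for arbitrary damping and temperatures. We further bound the power from both sides and find that it approaches a limit that also holds for driven and many-particle engines. We additionally show that smooth potentials come arbitrarily close to this performance, and that the number of degrees of freedom cannot be reduced.

\begin{figure}[b]
\centering
\begin{tikzpicture}[>=stealth]
\fill[gray!25] (0,-0.2)--(0,0)--(0.7,0)--(0.7,0.9)--(1.4,0.9)--(1.4,1.8)--(2.1,1.8)--(2.1,2.7)--(2.8,2.7)--(2.8,-0.2)--cycle;
\draw[thick] (0,0)--(0.7,0)--(0.7,0.9)--(1.4,0.9)--(1.4,1.8)--(2.1,1.8)--(2.1,2.7)--(2.8,2.7);
\node at (1.6,1.35) {$a$}; \node at (1.05,0.68) {$b$};
\draw[<->,red,thick] (0,1.5)--(0,2.7) node[above] {$T_H$};
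\draw[<->,blue,thick] (-0.45,2.1)--(0.45,2.1) node[right] {$T_C$};
\fill (0,2.1) circle (2.5pt);
\draw[->] (-1,0)--(-1,0.7) node[above] {$x$};
\draw[->] (-1,0)--(-1.7,0) node[left] {$y$};
\draw[->,thick] (3.3,2.1)--(4.0,1.2) node[below] {force};
\end{tikzpicture}
\caption{Staircase engine. The atom is reflected by horizontal treads and vertical risers. A uniform force presses it against both. It climbs to the right when $T_C/T_H<b^2/a^2$, and gains potential energy in doing so when $b<a$.}
\label{fig1}
\end{figure}

In our model, an atom of mass $m$ moves in the region
\begin{equation}
\Omega=\bigcup_{j\in\mathbb Z}\{x>ja,\ y>-jb\}
\end{equation}
above a staircase with steps of height $a$ and depth $b<a$, as shown in Fig.~\ref{fig1}. A tread reverses $\dot x$ and a riser reverses $\dot y$. The field has the potential $U=m\omega_0^2(ax+by)$, where the frequency $\omega_0$ sets its strength. Between collisions,
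\begin{equation}
\begin{aligned}
\ddot x&=-\omega_0^2a-\gamma_H\dot x+\sqrt{2\gamma_Hk_BT_H/m}\;\xi_1,\\
\ddot y&=-\omega_0^2b-\gamma_C\dot y+\sqrt{2\gamma_Ck_BT_C/m}\;\xi_2,
\end{aligned}
\label{eq:langevin}
\end{equation}
with independent unit white noises $\xi_i$, damping rates $\gamma_H,\gamma_C>0$ and temperatures $T_H>T_C>0$. These equations model laser cooling and electric field noise, the reservoirs of Ref.~\cite{ros16}, with the noise directed along $x$ and left on. Two orthogonal reservoirs of this kind are familiar from the Brownian gyrator~\cite{fil07} and have been realized for an underdamped particle~\cite{mar26}.

The design rests on two properties. First, walls parallel to the axes conserve the energies of the two directions separately, as is known for impact systems~\cite{bec20} and for the blocking face of a pawl~\cite{lee17}. All our walls are of this type, so there is no heat leak. Each step $(a,-b)$ takes the energy $\epsilon_1=m\omega_0^2a^2$ from the hot reservoir, gives $\epsilon_2=m\omega_0^2b^2$ to the cold one, and stores the difference in $U$. Second, the force is parallel to $(a,b)$. We will see that this choice equalizes the kinetic energies of the two directions, measured in units of $\epsilon_1$ and $\epsilon_2$, which is the condition for optimal power.

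To state the result, we define
\begin{equation}
n_1=\frac{k_BT_H}{\epsilon_1},\quad n_2=\frac{k_BT_C}{\epsilon_2},\quad
g_1=\frac{\gamma_H}{\omega_0},\quad g_2=\frac{\gamma_C}{\omega_0},
\end{equation}
and $\Gamma=\gamma_H\gamma_C/(\gamma_H+\gamma_C)$. We assume $b^2/a^2>T_C/T_H$, that is, $n_1>n_2$. The engine then has a unique steady state, with positive power $P$ and efficiency
\begin{equation}
\eta=1-b^2/a^2 .
\label{eq:eta}
\end{equation}
This covers all values between $0$ and $\eta_C=1-T_C/T_H$. The power satisfies
\begin{gather}
0\le P_*(\eta)-P\le\Gamma(\epsilon_1-\epsilon_2)\bigl(s+\sqrt{1+s^2}\bigr)^2,
\label{eq:main}\\
P_*(\eta)=k_B\Gamma\,\eta\Bigl(T_H-\frac{T_C}{1-\eta}\Bigr).
\label{eq:pstar}
\end{gather}
Here
\begin{equation}
\begin{aligned}
s^2&=\frac{g_2(g_1+g_2)^2}{4g_1}\,(1+2N+5N^2),\\
N&=\Lambda\,\frac{g_1n_1+g_2n_2}{g_1+g_2},
\end{aligned}
\label{eq:s}
\end{equation}
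with $\Lambda=(1+3r)/2$ and $r=\max(g_1/g_2,g_2/g_1)$. At fixed $\epsilon_i$ one has $s\propto1/\omega_0$. For given reservoirs and given $\eta$, we may therefore first make the work per step $\epsilon_1-\epsilon_2$ small, and then raise $\omega_0$ while shrinking the steps until $s\le1$. In this way $P$ comes arbitrarily close to $P_*(\eta)$.

We derive these relations in the variables $q_1=x/a$ and $q_2=y/b$, with time in units of $1/\omega_0$ and velocities $v_i=\dot q_i$. Equation~(\ref{eq:langevin}) has the generator
\begin{equation}
L=\sum_{i=1}^2\bigl[v_i\partial_{q_i}-(1+g_iv_i)\partial_{v_i}+g_in_i\partial_{v_i}^2\bigr].
\end{equation}
We identify positions that differ by a whole number of steps. The height above the stairs, $u=q_1+q_2\ge0$, is unaffected by this identification. Every collision occurs at $0\le u\le1$ and changes one of the $v_i$ from negative to positive.

Three facts about the steady state are proved in the Appendix. (i) It exists, is unique, gives no weight to the walls or to $v_i=0$, and has finite moments of all orders in $u$ and $v$. (ii) For a polynomial $\phi(u,v)$, one has $\av{L\phi}=0$ if collisions leave $\phi$ unchanged, and $\av{L\phi}\le0$ if they never decrease it. (iii) For smooth functions $\psi_i$ that, together with their derivatives, grow at most polynomially,
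\begin{equation}
\sum_i g_in_i\av{2\partial_{v_i}\psi_i-\psi_i^2}\le g_1+g_2 .
\label{eq:fisher}
\end{equation}
This inequality expresses the entropy balance.

We begin with the efficiency. Taking $\phi=u$ shows that $\av{v_1}=-\av{v_2}\equiv\nu$, the mean number of steps climbed per unit of scaled time. With $w_i=\av{v_i^2}$, the choices $\phi=v_i^2/2$ give
\begin{equation}
\nu=g_1(n_1-w_1)=g_2(w_2-n_2).
\label{eq:balance}
\end{equation}
The heat currents~\cite{sek97} are
$\dot Q_H=\gamma_H(k_BT_H-m\av{\dot x^2})$ and
$\dot Q_C=\gamma_C(m\av{\dot y^2}-k_BT_C)$. Thus
\begin{equation}
\dot Q_H=\omega_0\epsilon_1\nu,\quad \dot Q_C=\omega_0\epsilon_2\nu,\quad
P=\omega_0(\epsilon_1-\epsilon_2)\nu .
\end{equation}
This proves Eq.~(\ref{eq:eta}) once we know that $\nu>0$. With $\Delta=w_1-w_2$ and $G=\Gamma/\omega_0$, Eq.~(\ref{eq:balance}) also yields
\begin{equation}
\frac{\nu}{G}+\Delta=n_1-n_2,\qquad P_*-P=\Gamma(\epsilon_1-\epsilon_2)\Delta .
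\label{eq:deficit}
\end{equation}

To find the signs of $\nu$ and $\Delta$, we set $C=\av{uv_1}$ and insert $\psi_1=(v_1-Cu/\av{u^2})/w_1$ and $\psi_2=v_2/w_2$ into Eq.~(\ref{eq:fisher}). Its left side becomes $g_1n_1/w_1+g_2n_2/w_2+g_1n_1C^2/(w_1^2\av{u^2})$. By Eq.~(\ref{eq:balance}), $g_1n_1/w_1=g_1+\nu/w_1$ and $g_2n_2/w_2=g_2-\nu/w_2$, so that
\begin{equation}
\frac{g_1n_1C^2}{w_1^2\av{u^2}}\le\frac{\nu\Delta}{w_1w_2}.
\label{eq:corr}
\end{equation}
In particular $\nu\Delta\ge0$. Since $n_1>n_2$, Eq.~(\ref{eq:deficit}) shows that both factors are nonnegative, and hence that $0\le P\le P_*$.

Suppose that $\nu=0$. Then $w_i=n_i$, and the functions $\psi_i=v_i/n_i$ give equality in Eq.~(\ref{eq:fisher}). The first variation about them must vanish, so $\av{\partial_{v_i}\psi-v_i\psi/n_i}=0$ for every test function $\psi$. The state is therefore the product of a position distribution $\varrho$ and Maxwell distributions with variances $n_i$. For $\chi(q)$ supported away from the walls, stationarity of $\av{\chi v_i}$ now gives $n_i\av{\partial_{q_i}\chi}=\av{\chi}$. As $\Omega$ is connected, it follows that $\varrho\propto\exp(-q_1/n_1-q_2/n_2)$. This is invariant under a step only if $n_1=n_2$, contrary to our assumption. Hence $\nu>0$.

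We bound the power from below in three steps. We first use $w_1\le n_1$ and $\nu\le g_2w_2$, which follow from Eq.~(\ref{eq:balance}), to simplify Eq.~(\ref{eq:corr}) to
\begin{equation}
C^2\le(g_2/g_1)\av{u^2}\,\Delta .
\label{eq:C}
\end{equation}

We next consider the virial $\phi=uv_1+(1-u)v_2$. Collisions never decrease it, because $0\le u\le1$ on the walls. We have
\begin{equation}
L\phi=v_1^2-v_2^2-1-g_1uv_1-g_2(1-u)v_2 .
\end{equation}
This is where the direction of the field matters: its two scaled components are equal, so their contributions proportional to $u$ cancel. The relation $\av{Lu^2}=0$ gives $\av{uv_2}=-C$. From $\av{L\phi}\le0$ we then obtain
\begin{equation}
\Delta\le1+(g_1+g_2)C-g_2\nu\le1+(g_1+g_2)C .
\label{eq:virial}
\end{equation}
Equipartition has thus been established without any assumption on the ergodicity of the undamped billiard.

We finally estimate $\av{u^2}$. We introduce
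\begin{equation}
\bar v=\frac{g_2v_1+g_1v_2}{g_1+g_2},\qquad
K=\Lambda\,\frac{g_1v_1^2+g_2v_2^2}{g_1+g_2},
\end{equation}
and write $\dot u=v_1+v_2$. Then $L\bar v=-1-G\dot u$, and $\av K=N$ by Eq.~(\ref{eq:balance}). The definition of $r$ implies $|v|^2\le(1+r)K/\Lambda\le K$, and
\begin{equation}
\dot u\bar v=\frac{g_2v_1^2+g_1v_2^2}{g_1+g_2}+v_1v_2
\le\Bigl(r+\frac{1+r}2\Bigr)\frac K\Lambda=K .
\end{equation}
Collisions never decrease $\phi=(1-u^k)\bar v$ for $k=1,2$. Since $(1-u^k)\dot u$ is a total time derivative and has zero mean, fact (ii) gives $\av{u^k}\le1+k\av{u^{k-1}\dot u\bar v}$. Therefore
\begin{equation}
\av u\le1+N,\qquad \av{u^2}\le1+2\av{uK}.
\label{eq:moments}
\end{equation}
The quantity $E=u+|v|^2/2$ is unchanged by collisions and has mean at most $1+3N/2$. It obeys $LE=\sum_ig_i(n_i-v_i^2)$ and $L(E^2/2)=E\,LE+\sum_ig_in_iv_i^2$. Averaging the last identity and using $w_i\le N$, we find
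\begin{equation}
\av{EK}=N\av E+\Lambda\frac{\sum_ig_in_iw_i}{g_1+g_2}\le N+\frac52N^2 .
\end{equation}
As $u\le E$, Eq.~(\ref{eq:moments}) yields $\av{u^2}\le1+2N+5N^2$. Equations~(\ref{eq:C}) and (\ref{eq:virial}) now combine to $\Delta\le1+2s\sqrt\Delta$, that is, $\sqrt\Delta\le s+\sqrt{1+s^2}$. Together with Eq.~(\ref{eq:deficit}), this proves Eq.~(\ref{eq:main}).

No engine with the same reservoir contacts can exceed $P_*$. This is a consequence of the entropic bound of Dechant and Sasa~\cite{dec18} (see also Ref.~\cite{shi16}), and we include the argument for completeness. Consider any number of classical particles in a steady or periodic state of finite entropy, with forces that depend on positions and time. Let the velocity component $j$ be coupled to a Langevin reservoir at $T_j\in\{T_H,T_C\}$ with rate $\gamma_j(t)$, and let $\theta_j=m_j\av{\dot x_j^2}/k_B$. The Shannon entropy changes at the rate $\sum_j\gamma_j(k_BT_jI_j/m_j-1)$, where $I_j$ is the Fisher information in $\dot x_j$. The Cram\'er--Rao inequality states that $I_j\ge1/\av{\dot x_j^2}$. Hence the time average of $\sum_j\gamma_j(T_j/\theta_j-1)$ is not positive.

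Now let $\gamma_{H}$ and $\gamma_C$ be the total time-averaged rates of the hot and cold contacts, and $\theta_H$ and $\theta_C$ the corresponding rate-weighted means of the $\theta_j$. Then $\dot Q_H=k_B\gamma_H(T_H-\theta_H)$ and $\dot Q_C=k_B\gamma_C(\theta_C-T_C)$, and the convexity of $1/\theta$ gives $\dot Q_H/\theta_H\le\dot Q_C/\theta_C$. For an engine with $\dot Q_C=(1-\eta)\dot Q_H$, this means $\theta_C\le(1-\eta)\theta_H$, or
\begin{equation}
T_C+\frac{(1-\eta)\dot Q_H}{k_B\gamma_C}\le(1-\eta)\Bigl(T_H-\frac{\dot Q_H}{k_B\gamma_H}\Bigr).
\end{equation}
Solving for $\eta\dot Q_H$ gives $P\le P_*(\eta)$.

At every efficiency, the supremum of the power over staircases therefore equals the supremum over all these engines. Its largest value is $k_B\Gamma(\sqrt{T_H}-\sqrt{T_C})^2$, at the Curzon--Ahlborn efficiency $1-\sqrt{T_C/T_H}$. Switching the reservoirs brings no advantage when the damping rate $\gamma$ is the same for both. Two radial modes that are heated for a fraction $d$ of the time have $\Gamma=2d(1-d)\gamma$, which is at most the staircase value $\gamma/2$. Two degrees of freedom are also necessary for permanent contacts: a single one coupled to both reservoirs at constant rates has $\theta_H=\theta_C$, and hence $P\le0$.

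We now evaluate the bounds for the $^{40}$Ca$^+$ ion and the reservoirs of Ref.~\cite{ros16}. There $T_C=3.4\,$mK, and the heating and cooling time constants are $189\,\mu$s and $216\,\mu$s. We take the slower rate for both reservoirs, $\gamma_H=\gamma_C=4.6\times10^3\,$s$^{-1}$. The reported working temperature of $568\,$mK at a duty cycle of $1/3$ corresponds to $T_H\approx1.56\,$K, which we round down to $1.5\,$K. We choose $a=6\,\mu$m, $b=1.2\,\mu$m and $\omega_0=5\times10^5\,$s$^{-1}$, which requires an electric field of $0.63\,$V/m. Then $n_1\approx34.7$, $n_2\approx1.96$ and $s\approx0.758$, so that $\Delta<4.06$. Equations~(\ref{eq:eta}) and (\ref{eq:main}) give
\begin{equation}
\eta=96\%,\qquad 3.7\times10^{-20}\,\mathrm W<P<4.4\times10^{-20}\,\mathrm W .
\end{equation}
The power is at least $87\%$ of $P_*$. The efficiency is more than $300$ times, and the power more than $100$ times, the best value measured in Ref.~\cite{ros16}.

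These numbers are predictions of a classical model with linear friction and ideal walls. They have not been measured, and micrometer-sized steps that reflect an ion at kelvin energies would be difficult to build. Infinitely sharp walls are not required in principle. The Appendix constructs smooth periodic wall potentials of width $\delta$ whose steady-state power and efficiency tend to the above values as $\delta\to0$. Every point of the curve (\ref{eq:pstar}) can thus be approximated by one atom in a smooth static potential. We have not determined the rate of this convergence, nor the effect of quantum diffraction at the corners. The sharp limit is in line with the finding that an autonomous engine needs a singularity to attain Carnot efficiency~\cite{shi15}.

In summary, we have shown that a single atom on a staircase is an autonomous heat engine without heat leak. Its efficiency can be set anywhere below the Carnot limit by geometry alone, and its power can approach the largest value that its reservoirs permit. Neither timed strokes, nor a flywheel, nor further particles are needed for optimal operation. Since masses can be absorbed into the coordinates, the same design applies to a ratchet and pawl with two separate moving parts of any mass ratio.

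\section*{Appendix}

We prove facts (i)--(iii) and the statement on smooth walls. We use the scaled variables and write $\Omega$ also for the scaled region.

\emph{Trajectories.}---Start at any interior state and continue the motion from collision to collision. Let $\tau>0$ be the first time at which the atom meets a corner, touches a wall with zero normal velocity, or has collided infinitely often. Let $\sigma_i=\pm1$ start at $1$ and change sign whenever $v_i$ is reversed. The unfolded velocities $\tilde v_i=\sigma_iv_i$ are continuous and obey
\begin{equation}
d\tilde v_i=-(\sigma_i+g_i\tilde v_i)\,dt+\sqrt{2g_in_i}\,\sigma_i\,dB_i ,
\end{equation}
where $B_i$ are the driving Brownian motions. We continue this equation beyond $\tau$ with $\sigma_i=1$, and set $\tilde q_i=q_i(0)+\int\tilde v_i\,dt$. Before $\tau$, the difference $\tilde q_i-\sigma_iq_i$ is an integer, because the walls lie at integer $q_i$.

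The integrals $\int\sigma_i\,dB_i$ are independent Brownian motions. By Girsanov's theorem, on finite time intervals the law of $(\tilde q_1,\tilde q_2)$ is absolutely continuous with respect to that of two independent integrated Brownian motions. Almost surely, such a motion does not reach a prescribed position with zero velocity at any positive time~\cite{mck63}. Its visits to the integers are therefore locally finite. By independence, the two motions are never integers at the same positive time. Hence $\tau=\infty$ almost surely. In a finite time there are finitely many collisions, all transversal and away from corners, and a collision at a prescribed time has probability zero.

\emph{Smooth walls.}---The depth below the stairs,
\begin{equation}
D(q)=\min\{t\ge0:\ q+(t,t)\in\overline\Omega\},
\end{equation}
is periodic, $1$-Lipschitz and nonincreasing in each $q_i$. It obeys $(\partial_{q_1}+\partial_{q_2})D=-1$ outside $\overline\Omega$, and equals $\max(j-q_i,0)$ near a noncorner point of a wall $q_i=j$. Let $\kappa_\delta(q)=\delta^{-2}\kappa(q/\delta)$, where $\kappa$ is a smooth radial probability density on the unit disk. We replace the hard walls by the potential $U_\delta=\epsilon_1\delta^{-1}D*\kappa_\delta$. The generator becomes $L_\delta=L+\sum_iF_i\partial_{v_i}$, with smooth bounded forces $F_i=-\partial_{q_i}U_\delta/\epsilon_i\ge0$. For small $\delta$, these vanish at $u\ge2$. Within distance $\delta$ of $\Omega$ we have $U_\delta\le2\epsilon_1$, and farther away $\epsilon_1F_1+\epsilon_2F_2=\epsilon_1/\delta$.

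For $H=\sum_i\epsilon_iv_i^2/2+U_\delta$, in any fixed energy unit,
\begin{equation}
L_\delta H=\sum_i\epsilon_i(g_in_i-v_i-g_iv_i^2)\le A-3c|v|^2 ,
\end{equation}
with constants $A,c>0$ that do not depend on $\delta$. Choose a smooth function $\Phi(u)$ with $\Phi'=-1$ for $u\le2$ and $\Phi'=A+2$ for large $u$. Let $\Phi'$ increase so slowly that $\Phi''\dot u\bar v\le c|v|^2$. We put $V=H+G\Phi+\Phi'\bar v$ and $\bar F=(g_2F_1+g_1F_2)/(g_1+g_2)$. Then $L_\delta V=L_\delta H+\Phi''\dot u\bar v-\Phi'-\bar F$. Take $\lambda>0$ so small that $\lambda\sum_ig_in_i(\partial_{v_i}V)^2\le1+c|v|^2$. It follows that
\begin{equation}
L_\delta e^{\lambda V}\le\lambda e^{\lambda V}\bigl(A+1-c|v|^2-\Phi'-\bar F\bigr).
\end{equation}
For small $\delta$, the bracket is at most $-1$ if $|v|$ is large, if $u$ is large, or if $q$ is farther than $\delta$ from $\Omega$. On the remaining set, $V$ is bounded uniformly in $\delta$. Thus $L_\delta e^{\lambda V}\le A'-\lambda e^{\lambda V}$, with $A'$ independent of $\delta$. Moreover, $V\ge U_\delta+c'(|v|^2+|u|)-A''$ with uniform constants and $c'>0$. The Lyapunov criterion~\cite{kha12} provides a steady state $\mu_\delta$ with $\av{e^{\lambda V}}\le A'/\lambda$.

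\emph{Entropy balance.}---By H\"ormander's theorem~\cite{hor67}, $\mu_\delta$ has a smooth density $\rho$, and $L_\delta^\dagger\rho=0$. Let $\beta(0)=\beta'(0)=0$, where $\beta''$ is smooth, compactly supported in $(0,\infty)$ and satisfies $0\le\beta''(t)\le1/t$. Then
\begin{equation}
L_\delta^\dagger\beta(\rho)=\beta''\sum_ig_in_i(\partial_{v_i}\rho)^2-(g_1+g_2)(\rho\beta'-\beta).
\end{equation}
We integrate against a smooth cutoff $\chi_R$ at $|u|,|v|\sim R$. The left side tends to zero as $R\to\infty$, because $\beta(\rho)$ is integrable and $L_\delta\chi_R$ tends to zero boundedly. We also have $0\le\rho\beta'-\beta=\int_0^\rho t\beta''(t)\,dt\le\rho$. Letting $\beta''$ increase to $1/t$ gives
\begin{equation}
\sum_ig_in_i\int\frac{(\partial_{v_i}\rho)^2}{\rho}\le g_1+g_2 .
\end{equation}
Equation~(\ref{eq:fisher}) for $\mu_\delta$ follows by partial integration, since $-2\psi\,\partial_v\rho-\psi^2\rho\le(\partial_v\rho)^2/\rho$.

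\emph{Sharp limit.}---By the uniform exponential moment, any sequence $\delta\to0$ has a subsequence along which $\mu_\delta$ converges, with all its moments, to a probability measure $\mu$. This measure is supported over $\overline\Omega$, since $U_\delta$ diverges outside, and it inherits Eq.~(\ref{eq:fisher}). Choosing $\psi_i=\tanh(v_i/h)$ and letting $h\to0$ shows that $\mu\{v_i=0\}=0$.

To see that $\mu$ gives no weight to the walls, take a smooth function $0\le f\le1$ of period one with $f(0)=1$ and mean $h$. There is a periodic $\chi$ with $\chi'=f-h$ and $|\chi|\le h$. In the state $\mu_\delta$, stationarity of $\av{v_i}$ and of $\av{\chi(q_i)v_i}$ gives
\begin{equation}
\av{F_i}=1+g_i\av{v_i},\quad \av{\chi'v_i^2}=\av{\chi\,(1+g_iv_i-F_i)} .
\end{equation}
Since $F_i\ge0$, we obtain $\av{f(q_i)v_i^2}=O(h)$ uniformly in $\delta$. We let $\delta\to0$ and then $h\to0$. Together with $\mu\{v_i=0\}=0$, this gives $\mu\{q_i\in\mathbb Z\}=0$.

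Now fix an interior state $z$, a time $t$, and a realization of the noise for which the hard-wall trajectory is regular in the sense established above. Drive the smooth system with the same noise, from states $z_\delta\to z$. Away from the walls the two equations coincide. Near each of the finitely many collision points, $U_\delta$ is a fixed function of the normal distance divided by $\delta$, which vanishes on one side and grows linearly on the other. During a time of order $\delta$, the field, the friction and the continuous noise path change the velocity by $o(1)$. After rescaling length and time by $\delta$, the encounter therefore converges to a conservative one-dimensional reflection. This reverses the normal velocity and preserves the tangential one.

By induction over the collisions, the states at time $t$ converge. The transition operators thus satisfy $\mathcal P^\delta_t\phi(z_\delta)\to\mathcal P_t\phi(z)$ for bounded continuous $\phi$ and for $\mu$-almost every $z$. We may then pass to the limit in $\mu_\delta(\mathcal P_t^\delta\phi)=\mu_\delta(\phi)$, and find that $\mu$ is a steady state of the hard-wall engine.

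\emph{Uniqueness and averages.}---Any steady state solves $L^\dagger\mu=0$ in the interior, and so has a smooth density~\cite{hor67}. It also has full support. Indeed, any two interior states are joined by a smooth path inside $\Omega$, and the noise follows such a path closely with positive probability~\cite{str72}. Two measures with continuous densities and full support cannot be mutually singular, whereas distinct ergodic steady states must be. The steady state is therefore unique and ergodic, and the same argument applies to $\mu_\delta$. This proves (i) and (iii). It also shows that the whole family $\mu_\delta$ converges to $\mu$. Power and heat currents are given by first and second moments of the velocity, so they converge as well.

Finally, we apply It\^o's formula in the steady state to a polynomial $\phi(u,v)$. Its change over unit time has zero mean. This change is the sum of $\int L\phi\,dt$, a martingale of zero mean, and the jumps at the collisions. If the jumps are nonnegative, their sum is integrable, because all other terms are, and its mean is $-\av{L\phi}$. This proves (ii).

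\end{document}
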